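\documentclass[12pt, oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{hyperref}

\newcommand{\prk}{\operatorname{prk}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{Recognition of composition factors by element orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
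The spectrum of a finite group is the set of its element orders. Let $G$ be a finite group with trivial solvable radical whose socle is a product of boundedly many classical groups of the same characteristic and of sufficiently large dimension. We prove that every finite group with the same spectrum has the same large composition factors as $G$, with the same multiplicities, up to interchanging $S_{2n}(q)$ and $O_{2n+1}(q)$. This follows from a stability theorem for finite groups of much more general structure, in which the two spectra need only agree away from a set of primes carrying a small part of the exponent. Under the $abc$ conjecture, the characteristics may be arbitrary.
\end{abstract}

\maketitle

\section{Introduction}

The composition factors are the most basic invariants of a finite group, and it is natural to ask which of them can be read off from the orders of its elements. The set $\omega(G)$ of element orders of a finite group $G$ is called its \emph{spectrum}, and two groups with the same spectrum are called \emph{isospectral}.

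For simple $G$, this question goes back to the work of Shi \cite{Shi}. Mazurov conjectured that, with explicit exceptions, a group isospectral to a nonabelian simple group $L$ is almost simple with socle $L$. The hardest part of this conjecture is to identify the nonabelian composition factor, and above all its characteristic. For classical groups of large dimension, the conjecture was proved by Vasil'ev \cite{Vas15} and by Grechkoseeva and Vasil'ev \cite{GV15}. In 2026, Grechkoseeva, Staroletov and Vasil'ev settled the remaining linear and unitary groups \cite{GSV1} and then all the remaining simple groups \cite{GSV2}.

Much less is known when $G$ is not simple. A group with nontrivial solvable radical is isospectral to infinitely many groups \cite{MazShi}, so attention has turned to groups with trivial solvable radical, see \cite[Section~4]{Survey}. The available results concern particular families. Among them are the symmetric groups \cite{Gor}, the squares of ${}^2B_2(2^7)$ and $J_4$ \cite{Maz,GM}, some direct powers of $L_n(2)$ \cite{YGSV}, and some direct products and almost simple groups with abelian Sylow $2$-subgroups \cite{GV24,AS}. One obstacle to a general theory is that the method used for simple groups starts from nonadjacent vertices of the prime graph \cite{Vas05}, whereas the prime graph of $L\times L$ is already complete.

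The purpose of this article is to solve the composition factor part of the problem for a wide class of groups at once. We call two simple groups \emph{similar} if they are isomorphic or form a pair $S_{2n}(q)$, $O_{2n+1}(q)$; the notation is that of \cite{Atlas}. Recall that $\exp G$ is the least common multiple of the numbers in $\omega(G)$, and $F^*(G)$ is the generalized Fitting subgroup.

\begin{theorem}\label{t:main}
For every $C\geq1$ there is $n_0$ with the following property. Let $G$ be a finite group such that $F^*(G)$ is a central product of at most $C$ quasisimple groups, whose simple quotients are classical groups of the same characteristic and of dimension at least $n_0$. Let $H$ be a finite group isospectral to $G$. Then for every simple group $S$ with $\exp S\geq(\exp G)^{1/C}$, the groups $G$ and $H$ have the same number of composition factors similar to $S$.
\end{theorem}

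The types, dimensions and fields of the factors may all be different, and $G$ may act on them in any way. If $G$ has trivial solvable radical, then $F^*(G)$ is its socle. So, for bounded $t$ and large dimension, a group isospectral to any group with socle $L^t$ has exactly $t$ composition factors similar to $L$. For a general socle, the factor of largest order is always recovered. Theorem~\ref{t:main} also covers the almost simple and almost quasisimple groups of all classical types; for the latter class, see the problems in \cite{Vas26}.

The finite simple groups are determined by order and spectrum \cite{VGM}. In large dimension, this extends to direct products as follows.

\begin{corollary}
For every $C\geq 1$ there is $n_0$ with the following property. Let $G=L_1\times\dots\times L_t$, where $t\leq C$ and the $L_b$ are simple classical groups of the same characteristic and of dimension at least $n_0$ such that $|L_a|\leq|L_b|^C$ for all $a,b$. If $|H|=|G|$ and $\omega(H)=\omega(G)$, then $H\simeq S_1\times\dots\times S_t$, where $S_b$ is similar to $L_b$.
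\end{corollary}

We deduce Theorem~\ref{t:main} from a more general result. It makes no assumption on the normal structure of $G$, and it tolerates errors in the spectrum at a set of primes carrying a small fixed proportion of the exponent.

\begin{theorem}\label{t:stable}
For every $C\geq1$ there is $\delta>0$ with the following property. Let $G$ and $H$ be finite groups and let $\sigma$ be a set of primes such that
\begin{enumerate}
\item $\omega(G)$ and $\omega(H)$ contain the same $\sigma'$-numbers;
\item the $\sigma$-parts of $\exp G$ and $\exp H$ do not exceed $(\exp G)^\delta$;
\item at most $C$ composition factors of $G$ are not $\sigma$-groups, and these are classical groups of the same characteristic and of dimension at least $1/\delta$.
\end{enumerate}
Then for every simple group $S$ with $\exp S\geq(\exp G)^{1/C}$, the groups $G$ and $H$ have the same number of composition factors similar to $S$.
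\end{theorem}

The assumption on the characteristic is used only in one estimate for prime powers.

\begin{theorem}\label{t:abc}
If the $abc$ conjecture is true, then Theorems~{\rm\ref{t:main}} and~{\rm\ref{t:stable}} and the Corollary hold without the assumption that the characteristics are the same.
\end{theorem}

\begin{rem}\label{r:sharp}
Some bound on the number of factors is necessary, since a high direct power of any group is isospectral to a cyclic group. Small composition factors cannot be recovered in Theorem~\ref{t:main}, and similarity cannot be replaced by isomorphism in Theorem~\ref{t:stable}. Examples are given in Section~\ref{s:final}.
\end{rem}

\begin{rem}
The proof is by compactness and gives no values for $n_0$ and $\delta$. Also, we do not determine the solvable radical of $H$, and hence do not find the number of groups isospectral to $G$. For simple $G$ and exactly equal spectra, the results of \cite{GSV1,GSV2} are more precise.
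\end{rem}

Here is an outline of the proof. In Section~\ref{s:large}, we show that almost all of the exponent of $H$ comes from boundedly many composition factors. This replaces the structure theorem of \cite{Vas05} and rests on Zhang's bound for solvable groups \cite{Zhang}; for an earlier treatment of groups with several nonabelian factors, see \cite{YGSV}. In Section~\ref{s:proof}, we take a random maximal torus in each factor of $G$ and ask how the resulting element order can arise in $H$. Factors of a foreign characteristic contribute almost nothing to it. To prove this, we use the method of Bugeaud, Corvaja and Zannier \cite{BCZ,CZ} together with the quantitative Subspace Theorem, which makes their estimate uniform in the two characteristics. The remaining factors must then be filled exactly, and this determines their fields, ranks and types. The other results are deduced in Section~\ref{s:final}.

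\section{Preliminaries}\label{s:pre}

We write $(a,b)$ and $[a,b]$ for the greatest common divisor and the least common multiple, $\pi(a)$ for the set of prime divisors of $a$, and $a_\sigma$ for the $\sigma$-part of $a$. We put $\exp_rG=(\exp G)_{\{r\}}$. The multiplicative order of $a$ modulo a prime $r$ is denoted by $e(r,a)$. Signs $\pm$ are identified with $\pm1$.

For $|a|>1$ and odd $i\geq3$, let $k_i(a)$ be the largest divisor of $a^i-1$ all of whose prime divisors $r$ satisfy $e(r,a)=i$. For fixed $a$, these numbers are pairwise coprime and coprime to $2(a^2-1)$. By \cite{Roi}, the ratio $\Phi_i(a)/k_i(a)$ is $1$ or a prime divisor of $i$. Since $\Phi_i(a)\geq|a|^{\varphi(i)}\prod_{d\geq1}(1-2^{-d})$, we have
\begin{equation}\label{e:k}
k_i(a)\geq |a|^{\varphi(i)}/(4i).
\end{equation}
If $p^J$ and $p^N$ are congruent to $\pm1$ modulo some integer, then so is $p^{(J,N)}$. Hence, for any signs,
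\begin{equation}\label{e:gcd}
(p^J\pm1,\,p^N\pm1)\leq p^{(J,N)}+1.
\end{equation}

The next lemma records special cases of the main theorem of \cite{Ev} and of \cite[Theorem~1.1]{ESS}.

\begin{lemma}\label{l:subspace}
For all $N\geq1$ and $0<\beta<1$ there is $M$ such that the following hold.
\begin{enumerate}
\item Let $p$ and $v$ be distinct primes. For each place $w\in\{\infty,p,v\}$, let $l_{w1},\dots,l_{wN}$ be linear forms in $N$ variables with coefficients in $\{0,\pm1\}$ and determinant $\pm1$. Then the primitive vectors $\mathbf x\in\mathbb Z^N$ with Euclidean norm $\|\mathbf x\|\geq M$ and
$\prod_w\prod_i|l_{wi}(\mathbf x)|_w<\|\mathbf x\|^{-\beta}$
lie in at most $M$ proper subspaces of $\mathbb Q^N$.
\item If $a_1,\dots,a_N\in\mathbb Q^*$, then in any subgroup of $(\mathbb Q^*)^N$ of rank at most $2$, the equation $a_1x_1+\dots+a_Nx_N=1$ has at most $M$ solutions with no vanishing subsum.
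\end{enumerate}
\end{lemma}

In the following lemma, the choice of linear forms is that of \cite{BCZ,CZ}. What matters for us is that $M$ does not depend on $p$ and $v$.

\begin{lemma}\label{l:gcd}
For every $\theta>0$ there is $M$ with the following property. For any distinct primes $p,v$ and any $Q\geq M$, there is a positive integer $Z\leq Q^M$ such that whenever $x$ is a power of $p$, $y$ is a power of $v$, and $1<x,y\leq Q$, the number $(x-1,y-1)$ either is less than $Q^\theta$ or divides $Z$.
\end{lemma}

\begin{proof}
Choose $l\geq1$ with $\theta(l+1)\geq2$ and put $h=l^2+1$. Suppose that $D=(x-1,y-1)\geq Q^\theta$. Put $d=(x-1)/D$ and $c_j=(y^j-1)/D$. Consider the integer vector $\mathbf x$ with coordinates
$$X_j=x^hc_j\quad(1\leq j\leq l),\qquad X_{js}=dx^{h-s}y^j\quad(0\leq j\leq l,\ 1\leq s\leq h).$$
At the places $p$ and $v$, take the coordinate forms. At $\infty$, take the forms $X_{js}$ and $X_j-\sum_s(X_{js}-X_{0s})$. The value of the last form is $c_j\leq Q^l$. Also $|X_j|_p|X_j|_v\leq x^{-h}$ and $\prod_w|X_{js}|_w\leq d\leq xQ^{-\theta}$. So the double product of Lemma~\ref{l:subspace}(i) is at most
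$$Q^{l^2}x^{-hl}(xQ^{-\theta})^{h(l+1)}\leq Q^{l^2+h-2h}=Q^{-1}.$$
For large $Q$, this is less than $\|\mathbf x\|^{-\beta}$ with $\beta=1/(h+l+2)$. Dividing $\mathbf x$ by the greatest common divisor of its coordinates increases neither the product nor the norm. The resulting vector has norm at least $X_{11}/X_{01}=y>Q^\theta$.

By Lemma~\ref{l:subspace}(i), every pair $(x,y)$ under consideration satisfies one of a bounded number of equations
$$x^h\sum_j a_j(y^j-1)+(x-1)\sum_{j,s}b_{js}x^{h-s}y^j=0,$$
where not all of the $a_j$, $b_{js}$ are zero. Here ``bounded'' means bounded in terms of $\theta$. Setting $x=1$ shows that the left side is a nonzero polynomial.

Take a minimal vanishing subsum of its monomials, divide by one of them, and apply Lemma~\ref{l:subspace}(ii). It follows that $(x,y)$ satisfies one of a bounded number of equations $x^ay^b=c$ with $(a,b)\neq(0,0)$. Since $p\neq v$, such an equation determines $x$ or $y$. Thus there is a bounded set of integers $z$ with $1<z\leq Q$ that contains a member of every pair. Let $Z$ be the product of the numbers $z-1$.
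\end{proof}

\begin{lemma}\label{l:rough}
Fix $c\geq 1$ and an integer $W\geq2$. Let $i$ be a random integer in $[1,cn]$ whose values lie in one invertible residue class modulo $W!$ and each have probability at most $cW!/n$. Then, as $n\to\infty$, the mean of $1-\varphi(i)/i$ is at most $c^2/W+o(1)$. The same bound holds, uniformly in $d>1$, for the probability that $d$ divides $i$.
\end{lemma}

\begin{proof}
The probability that $d$ divides $i$ is zero if $d$ has a prime divisor not exceeding $W$. Otherwise it is at most $c^2/d+cW!/n$. It remains to use the inequality $1-\varphi(i)/i\leq\sum_{r\in\pi(i)}1/r$.
\end{proof}

Let $S$ be one of the simple groups $L_m^\tau(u)$, $S_{2m}(u)$, $O_{2m+1}(u)$, $O_{2m}^\tau(u)$, where $L_m^+=L_m$ and $L_m^-=U_m$. We say that $S$ is a group over the field of order $u$, and put
$$\prk S=m,\qquad \vol S=m\log u.$$
By a \emph{partition} of $S$ we mean a list of \emph{parts} $(j,\varepsilon)$, where the $j$ are positive integers with sum $m$ and the $\varepsilon$ are signs subject to the following conditions. If $S=L_m^\tau(u)$, then $\varepsilon=\tau^j$ in every part. If $S=O_{2m}^\tau(u)$, then the product of the signs is $\tau$. In the other cases the signs are arbitrary.

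\begin{lemma}\label{l:tori}
Let $S$ be as above and let $v$ be its characteristic.
\begin{enumerate}
\item For every $a\in\omega(S)$ there is a partition of $S$ such that $a$ divides the product of $\exp_vS$ and the least common multiple of the numbers $u^j-\varepsilon$ over all its parts.
\item For every partition of $S$, the least common multiple of the numbers $k_j(\varepsilon u)$ over the parts with odd $j\geq3$ lies in $\omega(S)$.
\item The element orders of $S$ are at most $9mu^{m+1}$. Both $\log\exp S$ and $\log|S|$ lie between two absolute positive multiples of $m^2\log u$.
\end{enumerate}
\end{lemma}

\begin{proof}
The maximal tori of the corresponding general linear, general unitary, symplectic or special orthogonal group are the products of cyclic groups of orders $u^j-\varepsilon$ indexed by the partitions of $S$, see \cite{BG}. This gives (i). It also gives (ii), because $k_j(\varepsilon u)$ is coprime to $2(u^2-1)$.

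We have $\exp_vS\leq v(2m+1)$, and the least common multiple in (i) is at most $u^m\prod_{j\geq1}(1+u^{-j})<3u^m$. This proves the first claim of (iii). The lower bound for the exponent follows from (ii) and \eqref{e:k} if $m$ is large, and is clear if $m$ is bounded.
\end{proof}

\begin{lemma}\label{l:weight}
Let $P=L_1\times\dots\times L_t$, where $L_b$ is a simple classical group over a field of order $q_b$ and $n_b=\prk L_b$. Put $\vol P=\sum_b\vol L_b$.
\begin{enumerate}
\item Suppose that all $L_b$ have characteristic $p$, and $Y$ is a product of numbers of the form $p$ or $p^j-1$. Then
$$\log(\exp P)_{\pi(Y)}\leq\log Y+c\vol P,$$
where $c$ is an absolute constant.
\item Assume the $abc$ conjecture. For every $\theta>0$ there is $c(\theta)$ such that, for any characteristics and any positive integer $Y$,
$$\log(\exp P)_{\pi(Y)}\leq\log Y+\theta\sum_bn_b^2\log q_b+c(\theta)\vol P.$$
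\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{l:tori}(iii), the prime $2$ and the characteristics contribute $O(\vol P)$. For any other prime $r$, the number $\exp_rP$ divides $q_b^i-1$ for some $b$ and some $i\leq2n_b$.

(i) Write $q_b=p^{f_b}$ and let $r$ divide a factor $p^j-1$ of $Y$. Then $q_b^i-1$ divides $p^{jf_bi}-1$, whose $r$-part equals that of $(p^j-1)f_bi$. So the contribution of all such $r$ divides $Y\prod_bf_b[1,2,\dots,2n_b]$. The logarithm of the product over $b$ is $O(\vol P)$.

(ii) Apply the $abc$ conjecture to $1+(q_b^i-1)=q_b^i$. The quotient of $q_b^i-1$ by the product of its distinct prime divisors has logarithm at most $(\theta/3)i\log q_b+\log q_b+O_\theta(1)$. Now sum over $b$ and $i\leq2n_b$.
\end{proof}

We conclude this section with some general facts on finite groups. In a group under consideration, we always fix a chief series and a composition series refining it. Factors at different places of a series are regarded as different, even if they are isomorphic. If $S=N/N'$ is a factor of the composition series and $g$ is an element of the group, then $g_S$ denotes the index of $\langle g\rangle\cap N'$ in $\langle g\rangle\cap N$. Clearly,
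\begin{equation}\label{e:components}
g_S\in\omega(S)\quad\text{and}\quad |g|=\prod_Sg_S.
\end{equation}

\begin{lemma}\label{l:zhang}
Let $V_1,\dots,V_s$ be different chief factors of a finite group $H$, and let $r_1,\dots,r_s$ be distinct primes with $r_i$ dividing $|V_i|$. If no element order of $H$ is divisible by more than $B$ of these primes, then $s$ is bounded in terms of $B$.
\end{lemma}

\begin{proof}
We first show by induction on $|H|$ that $H$ has a solvable subgroup of order divisible by all the $r_i$. Let $N$ be the lowest nontrivial term of the chief series, and let $X/N$ be such a subgroup for the chosen factors above $N$. Let $R$ be a Sylow $r_i$-subgroup of $N$ if $N=V_i$, and let $R=1$ if $N$ is none of the $V_i$. By the Frattini argument, $X=NN_X(R)$. Choose $U\leq N_X(R)$ minimal subject to $X=NU$. Then $U\cap N\leq\Phi(U)$, so $U$ is solvable, and $UR$ is the required subgroup.

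Pass to a Hall $\{r_1,\dots,r_s\}$-subgroup of $UR$. By Zhang's theorem \cite{Zhang}, if every element order of a solvable group has at most $B$ prime divisors, then the number of prime divisors of its order is bounded in terms of $B$.
\end{proof}

\begin{lemma}\label{l:section}
Let $V_1,\dots,V_s$ be different chief factors of a finite group $H$, each of which is a product of at most $B$ nonabelian simple groups of order greater than $B!$. Then $H$ has normal subgroups $K\leq M$ with $M/K\simeq V_1\times\dots\times V_s$.
\end{lemma}

\begin{proof}
Let $K=\bigcap_iC_H(V_i)$, and let $M$ consist of the elements inducing inner automorphisms on every $V_i$. Since the $V_i$ have trivial centers, all of them survive as chief factors of $H/K$. The group $H/M$ embeds in $\prod_i\Out V_i$. The outer automorphism groups of simple groups are solvable, so every nonabelian composition factor of $H/M$ has order at most $B!$. Hence all the $V_i$ occur in $M/K$. On the other hand, $M/K$ embeds in $\prod_i\Inn V_i$.
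\end{proof}

\section{The large composition factors}\label{s:large}

In this and the next section, we assume that Theorem~\ref{t:stable} is false for some $C$. For every positive integer $\nu$, choose a counterexample $(G,H,\sigma,S^*)$ with $\delta=1/\nu$, where $S^*$ is a simple group violating the conclusion.

Fix a nonprincipal ultrafilter on the set of indices $\nu$. From now on, groups, factors, elements and numbers are sequences indexed by $\nu$, unless they are called \emph{constants}. Assertions are understood to hold for almost all $\nu$, and sequences that agree almost everywhere are identified. Limits and the symbols $o$, $O$, $\asymp$ are taken along the ultrafilter. In particular, a bounded integer is a constant. An assertion proved for every sequence of elements holds, for almost all $\nu$, for all elements simultaneously.

Let $P=L_1\times\dots\times L_t$ be the product of the composition factors of $G$ that are not $\sigma$-groups, and define $q_b$ and $n_b$ as in Lemma~\ref{l:weight}. By Lemma~\ref{l:section}, there is a normal section $M/K\simeq P$ of $G$, and then $K$ and $G/M$ are $\sigma$-groups. Therefore,
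\begin{equation}\label{e:same}
\omega(P)\text{ and }\omega(H)\text{ contain the same }\sigma'\text{-numbers.}
\end{equation}
Put
$$\Lambda=\log\exp G,\qquad E=[\exp G,\exp H].$$
A positive integer $Z$ is \emph{negligible} if $\log Z=o(\Lambda)$. By hypothesis, $E_\sigma$ is negligible, and $E_{\sigma'}=(\exp P)_{\sigma'}$.

We have $n_b\to\infty$, and $n_b^2\log q_b=O(\Lambda)$ by Lemma~\ref{l:tori}(iii). So $\vol P=o(\Lambda)$, and all element orders of $P$ and $H$ are negligible. If $Y$ is a product of characteristics of the $L_b$ and of numbers of the form $q_b^j-1$, then Lemma~\ref{l:weight}(i) gives
\begin{equation}\label{e:weight}
\log E_{\pi(Y)}\leq\log Y+o(\Lambda).
\end{equation}
This is the only place in the proof of Theorem~\ref{t:stable} where we use that the $L_b$ have the same characteristic.

\begin{lemma}\label{l:local}
For every constant $\kappa>0$ there is a set $\Sigma$ of primes such that $\log E_\Sigma\leq\kappa\Lambda$ and only boundedly many composition factors of $H$ are not $\Sigma$-groups.
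\end{lemma}

\begin{proof}
Let $\eta>0$ be a constant. Call $r\in\pi(P)\setminus\sigma$ \emph{regular} if $r$ is not the characteristic of any $L_b$ and $e(r,q_b)>\eta n_b$ for every $b$ with $r\in\pi(L_b)$. The pairs $(b,e(r,q_b))$ for these $b$ are the \emph{labels} of $r$. Let $\Sigma_0$ be the set of prime divisors of $E$ that are not regular. By \eqref{e:weight}, $\log E_{\Sigma_0}=O(\eta^2\Lambda)$. We fix $\eta$ so that this is at most $\kappa\Lambda/2$.

Call a set of regular primes \emph{independent} if no two of them share a label. Suppose that a regular prime with label $(b,e)$ divides the order of $g\in L_b$. Then $e$ divides $2j$ for some part $(j,\varepsilon)$ of the partition given by Lemma~\ref{l:tori}(i). There are at most $2/\eta$ parts with $2j>\eta n_b$, and for each of them $2j$ has at most $2/\eta$ divisors exceeding $\eta n_b$. So an element order of $P$ is divisible by at most $B=\lceil4C/\eta^2\rceil$ primes of any independent set. By \eqref{e:same}, the same is true for $H$.

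Choose a maximal family of pairs $(r_i,V_i)$, $1\leq i\leq s$, where the $V_i$ are different chief factors of $H$, the $r_i$ are distinct and form an independent set, and $r_i$ divides $|V_i|$. By Lemma~\ref{l:zhang}, $s$ is bounded. By maximality, a regular prime sharing no label with any $r_i$ can divide the order of no chief factor other than the $V_i$.

If $V_i$ is a product of more than $B$ simple groups, then the product of any $B+1$ primes of $\pi(V_i)$ is an element order. So a maximal independent subset of $\pi(V_i)$ has at most $B$ elements, and every regular prime of $\pi(V_i)$ shares a label with one of them.

Let $\Sigma$ consist of $\Sigma_0$ and of the regular primes sharing a label with some $r_i$ or with a member of one of these subsets. Boundedly many labels are involved. The primes with label $(b,e)$ divide the negligible number $q_b^e-1$, so $\log E_\Sigma\leq\kappa\Lambda$ by \eqref{e:weight}. At most $sB$ composition factors of $H$ are not $\Sigma$-groups.
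\end{proof}

We say that a composition factor of $P$ or $H$ is \emph{large} if its exponent is not negligible. Let $\cL$ and $\cS$ be the sets of large factors of $P$ and $H$, respectively. At this stage we do not know that $\cS$ is finite.

\begin{lemma}\label{l:large}
\begin{enumerate}
\item Every $S\in\cL\cup\cS$ is either an alternating group of degree $O(\Lambda)$, or a classical group with $\prk S\to\infty$ and $\prk S\cdot\vol S\asymp\Lambda$.
\item The direct product of finitely many different factors in $\cS$ is isomorphic to a section of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $S$ is cyclic, sporadic, or of Lie type of bounded rank, then $|S|$ is at most a constant power of the largest element order of $S$. So $|S|$ is negligible. In the remaining cases, use Lemma~\ref{l:tori}(iii) and the estimate $\log\exp A_N\asymp N$.

(ii) Let $S\in\cS$, and apply Lemma~\ref{l:local} with a constant $\kappa$ such that $\log\exp S>\kappa\Lambda$. No composition factor isomorphic to $S$ is a $\Sigma$-group. Hence the chief factor containing $S$ is a product of boundedly many simple groups. Since $|S|\to\infty$, Lemma~\ref{l:section} applies.
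\end{proof}

\section{Proof of Theorem \ref{t:stable}}\label{s:proof}

The large factors may have ranks of different orders of magnitude. We identify them in stages, beginning with those of largest volume. The factors already identified are kept out of the way by prescribing a part of the element order.

A \emph{matching} consists of finite sets $\cL_0\subseteq\cL$ and $\cS_0\subseteq\cS$, a $\sigma'$-number $w_0$, and a negligible number $Y_0$ with the following properties.
\begin{itemize}
\item[(M1)] There is a bijection $\cL_0\to\cS_0$ taking every factor to a similar one.
\item[(M2)] The number $w_0$ is an element order both in the direct product of the factors in $\cL_0$ and in that of the factors in $\cS_0$.
\item[(M3)] If $g\in P$ and $w_0$ divides $|g|$, then $\prod_{S\in\cL_0}g_S$ divides $Y_0$. The same holds for $H$ and $\cS_0$.
\end{itemize}
The empty sets with $w_0=Y_0=1$ form a matching. Fix a matching with $|\cL_0|$ as large as possible. We call the large factors outside $\cL_0$ and $\cS_0$ \emph{free}, and we call an element \emph{blocked} if its order is divisible by $w_0$.

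Lemma~\ref{l:large}(ii), (M2) and \eqref{e:same} yield the following.
\begin{itemize}
\item[$(*)$] If $w$ is an element order in a direct product of finitely many different free factors, all from $\cL$ or all from $\cS$, then both $P$ and $H$ contain blocked elements of order divisible by $w_{\sigma'}$.
\end{itemize}
Let $Y_1$ be the product of $E_\sigma$, $Y_0$ and the exponents of the factors of $P$ that are not large. Then $Y_1$ is negligible. By \eqref{e:components} and (M3), for $w$ as in $(*)$ there is $g\in P$ such that
\begin{equation}\label{e:free}
w\text{ divides }Y_1\prod_{L\in\cL\setminus\cL_0}g_L.
\end{equation}

\begin{lemma}\label{l:notall}
$\cL_0\neq\cL$.
\end{lemma}

\begin{proof}
Assume the opposite. By \eqref{e:free}, the exponent of a free factor of $H$ would divide $Y_1$. So there are no such factors, and $\cS_0=\cS$. Every composition factor of $G$ or $H$ similar to $S^*$ is large, by Lemma~\ref{l:tori}(iii), and the large factors of $G$ are those of $P$. Thus (M1) contradicts the choice of $S^*$.
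\end{proof}

Let $\lambda$ be the largest volume of a free factor of $P$, and put $n=\Lambda/\lambda$. By Lemma~\ref{l:large}(i), we have $n\to\infty$ and $n=O(\lambda)$. In particular, $\log\Lambda=o(\lambda)$. For a free classical factor $S$, define
$$\mu(S)=\lim(\vol S/\lambda).$$
Let $\cA\subseteq\cL$ and $\cB\subseteq\cS$ be the sets of free classical factors with $\mu(S)>0$. For a set of factors, $\mu$ denotes the sum of the values on its members. Put $T=\mu(\cA)$, so that $1\leq T\leq C$. We will show that $\cA$ and $\cB$ can be added to the matching.

\begin{lemma}\label{l:volume}
$\mu(\cB)\leq T$.
\end{lemma}

\begin{proof}
Take different $S_1,\dots,S_s\in\cB$ and a small constant $\theta>0$. We choose numbers $a_l\in\omega(S_l)$ one after another.

Suppose that $a_1,\dots,a_{l-1}$ have been chosen. The number $Z=[Y_1,a_1,\dots,a_{l-1}]$ is negligible. Let $S_l$ be over a field of order $u$, and let $m=\prk S_l$. By Lemma~\ref{l:rough}, a positive proportion of the integers $i$ with $(1-\theta)m\leq i<m$ are odd and satisfy $\varphi(i)\geq(1-\theta)i$. Let $\varepsilon=-$ if $S_l$ is unitary and $\varepsilon=+$ otherwise. The numbers $k_i(\varepsilon u)$ lie in $\omega(S_l)$ and are pairwise coprime. So one of them, which we take as $a_l$, satisfies
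$$\log(a_l,Z)=O(m^{-1}\log Z)=o(\vol S_l).$$
By \eqref{e:k}, it follows that $\log([Z,a_l]/Z)\geq(1-3\theta)\vol S_l$.

Now apply \eqref{e:free} to $w=[a_1,\dots,a_s]$. Using Lemma~\ref{l:tori}(iii), we get
$$(1-3\theta)\sum_l\vol S_l\leq\log\frac{[Y_1,w]}{Y_1}\leq(T+o(1))\lambda.\qedhere$$
\end{proof}

In particular, every $S\in\cA\cup\cB$ satisfies $\vol S\asymp\lambda$ and $\prk S\asymp n$. In what follows, $(\Gamma,\cC)$ stands for either of the pairs $(P,\cA)$ and $(H,\cB)$.

\begin{lemma}\label{l:cover}
Let $\theta$ and $\kappa$ be positive constants, and let $\cY$ be a finite subset of $\cC$ with $\mu(\cC\setminus\cY)<\theta$. There is $Z$ with $\log Z\leq\kappa\Lambda$ such that the order of every blocked $g\in\Gamma$ divides $Zz\prod_{S\in\cY}g_S$ for some $z$ with $\log z\leq\theta\lambda$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:local} and \eqref{e:components}, there are a finite set $\mathcal F$ of factors of $\Gamma$ and a number $Z_0$ with $\log Z_0\leq\kappa\Lambda/2$ such that $|g|$ divides $Z_0\prod_{S\in\mathcal F}g_S$ for all $g$. For $\Gamma=P$, this is trivial. Consider the factors $S\in\mathcal F\setminus\cY$.

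If $S$ is not large, we include $\exp S$ in $Z$. The matched factors are accounted for by including $Y_0$ in $Z$. For the free classical factors, we include $g_S$ in $z$. By Lemma~\ref{l:tori}(iii), their total contribution to $\log z$ is at most $(\mu(\cC\setminus\cY)+o(1))\lambda$.

Finally, let $S=A_N$ be large, and let $\eta>0$ be a small constant. The part of $\exp S$ supported on the primes not exceeding $\eta N$ has logarithm $O(\eta N)=O(\eta\Lambda)$, and we include it in $Z$. The remaining part of $g_S$ is at most $N^{1/\eta}$. Its logarithm is $o(\lambda)$, and we include it in $z$.
\end{proof}

Let $\cX$ be a finite subset of $\cA$ or of $\cB$. A \emph{plan} for $\cX$ is a finite set $I$ of \emph{items}, divided into \emph{blocks} $I_X$, $X\in\cX$, together with a sign $\varepsilon_\alpha$ and a constant $\xi_\alpha>0$ for every item $\alpha$. We require that
\begin{itemize}
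\item $|I_X|\in\{4,5\}$ and $|I_X|\equiv\prk X\pmod2$;
\item the signs in $I_X$ are those of a partition of $X$ into odd parts;
\item $\xi(I_X)=\mu(X)$, where $\xi(J)=\sum_{\alpha\in J}\xi_\alpha$.
\end{itemize}
For $\alpha\in I_X$, let $q_\alpha=p_\alpha^{f_\alpha}$, with $p_\alpha$ prime, be the order of the field of $X$.

A \emph{$\theta$-test} for the plan is a choice of odd integers $i_\alpha\geq3$ such that
$$\sum_{\alpha\in I_X}i_\alpha=\prk X\quad\text{and}\quad\left|\frac{i_\alpha\log q_\alpha}{\lambda}-\xi_\alpha\right|\leq\theta.$$
Put $w_\alpha=k_{i_\alpha}(\varepsilon_\alpha q_\alpha)$, and let $w$ be the $\sigma'$-part of the least common multiple of the $w_\alpha$. An element \emph{passes} the test if it is blocked and its order is divisible by $w$. By Lemma~\ref{l:tori}(ii) and $(*)$, both $P$ and $H$ contain such elements.

Given $g\in\Gamma$, fix for every $S\in\cC$ a partition of $S$ corresponding to $g_S$ as in Lemma~\ref{l:tori}(i). We refer to the parts of these partitions as the \emph{parts of $g$}. The \emph{size} of a part $(j,\varepsilon)$ of a factor over a field of order $u$ is $j\log u/\lambda$. Thus the parts belonging to $S$ have total size $\mu(S)+o(1)$.

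\begin{lemma}\label{l:test}
For every plan for $\cX$ and every constant $\theta>0$, there is a $\theta$-test with the following property. If $g\in\Gamma$ passes the test, where $\Gamma$ is either of $P$ and $H$, then there are pairwise disjoint finite sets $\cZ_\alpha$, $\alpha\in I$, of parts of $g$ such that:
\begin{enumerate}
\item every part in $\cZ_\alpha$ belongs to a factor over a subfield of $\mathbb F_{q_\alpha}$, and if this subfield is $\mathbb F_{q_\alpha}$ itself, then the part equals $(i_\alpha,\varepsilon_\alpha)$;
\item the total sizes $s_\alpha$ of the sets $\cZ_\alpha$ satisfy
$$\sum_{\alpha\in I}\max\{0,\xi_\alpha-s_\alpha\}\leq T-\mu(\cX)+\theta.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta_1\leq\theta$ be a positive constant less than half of every $\xi_\alpha$. Choose a finite set $\cY$ with $\cA\subseteq\cY\subseteq\cA\cup\cB$ and $\mu(\cB\setminus\cY)<\theta_1$.

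\emph{Step 1: a random test.} Let $W\geq2$ be a constant integer. By the parity condition and the Chinese remainder theorem, there are invertible residues $\rho_\alpha$ modulo $W!$ whose sum over each block $I_X$ is congruent to $\prk X$. For all items but one in each block, choose $i_\alpha$ independently and uniformly among the integers satisfying
$$i_\alpha\equiv\rho_\alpha\pmod{W!},\qquad|i_\alpha\log q_\alpha/\lambda-\xi_\alpha|\leq\theta_1/5.$$
The remaining $i_\alpha$ is determined by the sum over the block. This gives a $\theta_1$-test.

Every $i_\alpha$ satisfies the hypothesis of Lemma~\ref{l:rough} with a constant $c$ independent of $W$. Since the blocks have at least four items, every pair of values of $(i_\alpha,i_\beta)$ with $\alpha\neq\beta$ has probability $O(n^{-2})$.

\emph{Step 2: four conditions.} By Lemma~\ref{l:rough}, we can fix $W$ so that the following holds with probability at least $3/4$.
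\begin{itemize}
\item[(T1)] For all $\alpha$, we have $\varphi(i_\alpha)\geq(1-\theta_1)i_\alpha$. Moreover, if a factor in $\cY$ is over a field of order $p_\alpha^{f}$ and $f\nmid f_\alpha$, then $f/(f,f_\alpha)$ does not divide $i_\alpha$.
\end{itemize}

Next, let $\kappa$ and $\eta$ be positive constants. Let $Z$ be the product of $E_\sigma$, of the two numbers given by Lemma~\ref{l:cover} for $\theta_1$, $\kappa$ and the sets $\cY\cap\cC$, and of the numbers
$$\exp_v S\prod_{j\leq\eta\prk S}(u^{2j}-1)\qquad(S\in\cY),$$
where $v$ and $u$ are the characteristic and the order of the field of $S$. Then $\log Z=O((\kappa+\eta^2)\Lambda)$. The numbers $w_\alpha$ for different values of $i_\alpha$ are pairwise coprime. So the inequality $\log(w_\alpha,Z)>\theta_1\lambda$ holds for only $O((\kappa+\eta^2)n/\theta_1)$ values of $i_\alpha$. We fix $\kappa$ and $\eta$ so small that the following holds with probability at least $3/4$.
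\begin{itemize}
\item[(T2)] $\log(w_\alpha,Z)\leq\theta_1\lambda$ for all $\alpha$.
\end{itemize}

Put $\theta_2=\theta_1\eta/|\cY|$. We say that a part $(j,\varepsilon)$ of any partition of a factor $S\in\cY$ \emph{meets} $\alpha$ if $\log(w_\alpha,u^j-\varepsilon)>\theta_2\lambda$. We claim that the following hold with probability $1-o(1)$.
\begin{itemize}
\item[(T3)] A part of $S$ can meet $\alpha$ only if $S$ has characteristic $p_\alpha$.
\item[(T4)] No part meets two different items.
\end{itemize}

Suppose that the characteristic of $S$ is not $p_\alpha$. The numbers $q_\alpha^{2i_\alpha}$ and $u^{2j}$ are at most $Q=e^{c'\lambda}$ for some constant $c'$. Lemma~\ref{l:gcd}, applied with $\theta_2/c'$, gives a number $Z'$ with $\log Z'=O(\lambda)$, independent of $i_\alpha$ and $j$, such that $(w_\alpha,u^j-\varepsilon)$ divides $Z'$ whenever the part meets $\alpha$. The inequality $\log(w_\alpha,Z')>\theta_2\lambda$ holds for only boundedly many values of $i_\alpha$. This proves the claim for (T3).

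Now let a part with $u^j=p^J$ meet an item $\alpha$ with $p_\alpha=p$, and put $N_\alpha=f_\alpha i_\alpha$. By \eqref{e:gcd}, we have $(J,N_\alpha)\log p\geq\theta_2\lambda-1$, whereas $J\log p$ and $N_\alpha\log p$ are $O(\lambda)$. So the fraction $N_\alpha/J$ has bounded numerator and denominator. If the same part meets $\beta\neq\alpha$, then $N_\alpha/N_\beta$ lies in a fixed finite set. This happens for only $O(n)$ pairs $(i_\alpha,i_\beta)$, which proves the claim for (T4).

Fix a test satisfying (T1)--(T4).

\emph{Step 3: counting sizes.} Let $g\in\Gamma$ pass the test. Consider only the parts $(j,\varepsilon)$ of $g$ that belong to a factor $S\in\cY\cap\cC$ and satisfy $j>\eta\prk S$. There are at most $|\cY|/\eta$ of them. By Lemma~\ref{l:cover} and the choice of $Z$, every $w_\alpha$ divides $Zz\prod(u^j-\varepsilon)$, where the product is over these parts and $\log z\leq\theta_1\lambda$. By (T2) and the choice of $\theta_2$,
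$$\log w_\alpha\leq3\theta_1\lambda+\sum\log(w_\alpha,u^j-\varepsilon),$$
where the sum is over those of the parts that meet $\alpha$.

For such a part, $u^j=p_\alpha^J$ by (T3). Put it in $\cZ_\alpha$ if $J$ divides $N_\alpha$. Let $s'_\alpha$ be the total size of the other parts in the sum; for them, $(J,N_\alpha)\leq J/2$. Then \eqref{e:k}, (T1) and \eqref{e:gcd} give
$$\xi_\alpha-O(\theta_1)\leq s_\alpha+s'_\alpha/2,$$
with an implied constant depending only on the plan.

By (T4), the sets $\cZ_\alpha$ are disjoint and $\sum_\alpha(s_\alpha+s'_\alpha)\leq\mu(\cC)+o(1)\leq T+o(1)$. Since $\xi(I)=\mu(\cX)$, we obtain
$$\sum_\alpha s'_\alpha/2\leq T-\mu(\cX)+O(\theta_1).$$
So (ii) holds if $\theta_1$ is small enough.

It remains to check (i). Let $(j,\varepsilon)\in\cZ_\alpha$ belong to a factor over a field of order $p_\alpha^f$. Then $fj$ divides $f_\alpha i_\alpha$, so $f/(f,f_\alpha)$ divides $i_\alpha$. By (T1), $f$ divides $f_\alpha$. Suppose that $f=f_\alpha$, so that $j$ divides $i_\alpha$. A common prime divisor $r$ of $w_\alpha$ and $q_\alpha^j-\varepsilon$ is odd and satisfies $e(r,\varepsilon_\alpha q_\alpha)=i_\alpha$. Hence $i_\alpha$ divides $2j$. As $i_\alpha$ is odd, we get $j=i_\alpha$, and then $\varepsilon=\varepsilon_\alpha$.
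\end{proof}

\begin{lemma}\label{l:fields}
We have $\mu(\cB)=T$. Moreover, let $F$ be a finite field, and let $\cA'\subseteq\cA$ and $\cB'\subseteq\cB$ consist of the factors over proper subfields of $F$. Then $\mu(\cA')=\mu(\cB')$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:test} with $\cX=\cA$ and $\Gamma=H$. By item (i), the items of the blocks indexed by $\cA'$ receive parts only from factors in $\cB'$. By item (ii), $\mu(\cA')-\theta\leq\mu(\cB')$. Since $\theta$ is arbitrary, $\mu(\cA')\leq\mu(\cB')$. The same argument applied to all items gives $T\leq\mu(\cB)$, so $\mu(\cB)=T$ by Lemma~\ref{l:volume}.

Now apply Lemma~\ref{l:test} with $\Gamma=P$ and a finite set $\cX\subseteq\cB$ such that $\mu(\cX)>T-\theta$. This gives $\mu(\cB')-3\theta\leq\mu(\cA')$, and hence $\mu(\cB')\leq\mu(\cA')$.
\end{proof}

\begin{lemma}\label{l:exact}
The set $\cB$ is finite. Let $\cX$ be $\cA$ or $\cB$, and fix any blocks and signs allowed in a plan for $\cX$. Then there is a test with the following property. For every $g\in\Gamma$ passing it, where $\Gamma$ is either of $P$ and $H$, there is a bijection $\psi:\cX\to\cC$ such that $X$ and $\psi(X)$ have the same field and the same $\prk$, and the parts of $g$ in $\psi(X)$ are exactly $(i_\alpha,\varepsilon_\alpha)$, $\alpha\in I_X$.
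\end{lemma}

\begin{proof}
Let $\cX=\cA$, or let $\cX=\cB$ if $\cB$ is known to be finite. In both cases $\mu(\cX)=T=\mu(\cC)$.

The numbers $\mu(S)$, $S\in\cA\cup\cB$, are positive and have a finite sum. So they form a countable set that can accumulate only at $0$. Choose the $\xi_\alpha$ so that $\xi(J)$ is not in this set whenever $J\subseteq I$ is not a union of blocks. This is possible because we only have to avoid countably many proper affine subspaces. There is then a constant $\gamma>0$ such that $|\xi(J)-\mu(S)|\geq\gamma$ for all such $J$ and all $S$. Apply Lemma~\ref{l:test} with $\theta<\gamma/|I|$ and $3\theta<\min_\alpha\xi_\alpha$.

Fix an item $\alpha$. Let $\cX'\subseteq\cX$ and $\cC'\subseteq\cC$ consist of the factors over proper subfields of $\mathbb F_{q_\alpha}$. By Lemma~\ref{l:fields}, $\mu(\cX')=\mu(\cC')$. The items of the blocks indexed by $\cX'$ receive parts of total size at least $\mu(\cX')-\theta$, and all these parts belong to factors in $\cC'$. So the parts in $\cZ_\alpha$ that belong to factors in $\cC'$ have total size at most $\theta+o(1)$. But $s_\alpha\geq\xi_\alpha-\theta>2\theta$. By Lemma~\ref{l:test}(i), the set $\cZ_\alpha$ contains a part $(i_\alpha,\varepsilon_\alpha)$ of a factor over $\mathbb F_{q_\alpha}$. Choose one such part for every $\alpha$.

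For $S\in\cC$, let $J_S$ be the set of items whose chosen part belongs to $S$. Then
$$\xi(J_S)\leq\mu(S)+|J_S|\theta\quad\text{and}\quad\sum_S\xi(J_S)=T=\sum_S\mu(S).$$
Hence $|\xi(J_S)-\mu(S)|\leq|I|\theta<\gamma$, and so $J_S$ is a union of blocks.

We obtain a map $\psi:\cX\to\cC$ preserving the fields, such that $\prk S$ is at least the sum of $\prk X$ over $X\in\psi^{-1}(S)$. It follows that $\mu(\psi(\cX))\geq T$, so $\psi$ is surjective.

Taking $\cX=\cA$ and $\Gamma=H$, we see that $\cB$ is finite, that $|\cB|\leq|\cA|$, and that $\sum_{\cB}\prk\geq\sum_{\cA}\prk$. Now we may take $\cX=\cB$ and $\Gamma=P$, which gives the opposite inequalities. Therefore, in all cases $\psi$ is a bijection and $\prk\psi(X)=\prk X$. The chosen parts thus exhaust the partition of $\psi(X)$.
\end{proof}

\begin{lemma}\label{l:types}
There is a bijection $\cA\to\cB$ taking every factor to a similar one.
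\end{lemma}

\begin{proof}
Fix $q$ and $m$, and consider the factors over $\mathbb F_q$ with $\prk$ equal to $m$. In either of $\cA$ and $\cB$, let $a^\pm$, $b$ and $d^\pm$ be the numbers of such factors similar to $L_m^\pm(q)$, $S_{2m}(q)$ and $O_{2m}^\pm(q)$, respectively.

Let $\Pi$ be a set of sign patterns for a block. Choose a plan for $\cA$ in which every factor under consideration that allows a pattern from $\Pi$ is given such a pattern. By Lemma~\ref{l:exact}, at least as many of the factors in $\cB$ allow a pattern from $\Pi$. By symmetry, the two numbers are equal.

Call a pattern mixed if it contains both signs. Take for $\Pi$, in turn, the mixed patterns with product $+$, the mixed patterns with product $-$, all mixed patterns, the pattern consisting of pluses, and all patterns. We find that the numbers
$$b+d^+,\quad b+d^-,\quad b+d^++d^-,\quad a^++b+d^+,\quad a^++a^-+b+d^++d^-$$
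are the same for $\cA$ and $\cB$. They determine $a^\pm$, $b$ and $d^\pm$.
\end{proof}

Now we can finish the proof. Take a test for $\cA$ as in Lemma~\ref{l:exact}, with its number $w$. Let $Y'$ be the product of the numbers $q_\alpha^{i_\alpha}-\varepsilon_\alpha$, $\alpha\in I$, and of the numbers $\exp_vS$, where $S\in\cA\cup\cB$ and $v$ is the characteristic of $S$. Then $Y'$ is negligible. Consider
$$\cL_0\cup\cA,\qquad\cS_0\cup\cB,\qquad[w_0,w],\qquad Y_0Y'.$$
Property (M1) holds by Lemma~\ref{l:types}. Similar factors have the same partitions, so (M2) follows from Lemma~\ref{l:tori}(ii). Property (M3) follows from Lemma~\ref{l:exact}. Since $\cA\neq\varnothing$, this contradicts the maximality of $|\cL_0|$. Theorem~\ref{t:stable} is proved.

\section{Proof of Theorems \ref{t:main} and \ref{t:abc}}\label{s:final}

Let $G$ and $H$ be as in Theorem~\ref{t:main}. Write
$$P=F^*(G)/Z(F^*(G))=L_1\times\dots\times L_t,$$
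and let $q_b=p^{f_b}$ and $n_b$ be as in Lemma~\ref{l:weight}. Put $N=|G|/|P|$ and $\sigma=\pi(N)$. Conditions (i) and (iii) of Theorem~\ref{t:stable} hold if $n_0\geq1/\delta$. We verify condition (ii).

By the known orders of the Schur multipliers and outer automorphism groups \cite{Atlas}, the number $N$ divides $t!\prod_b32f_b(q_b^2-1)^2$. So every prime in $\sigma$ divides
$$Y=p\prod_b(q_b^2-1)\prod_r(p^{r-1}-1),$$
where $r$ runs over the primes that do not exceed $t$ or divide some $f_b$. The sum of the distinct prime divisors of $f_b$ is at most $f_b$. Hence $\log N$ and $\log Y$ are $O(\vol P)$, with constants depending only on $C$.

Since $\exp G$ divides $N\exp P$, Lemma~\ref{l:weight}(i) yields $\log(\exp G)_\sigma=O(\vol P)$. On the other hand, Lemma~\ref{l:tori}(iii) shows that $\vol P=O(n_0^{-1}\log\exp G)$. So condition (ii) holds for large $n_0$, and Theorem~\ref{t:main} follows.

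To prove the Corollary, note that by Lemma~\ref{l:tori}(iii) there is $C'\geq C$, depending only on $C$, such that $\exp L_b\geq(\exp G)^{1/C'}$ for all $b$. By Theorem~\ref{t:main} applied with $C'$, the group $H$ has different composition factors $S_1,\dots,S_t$ with $S_b$ similar to $L_b$. Similar groups have equal orders, so $H$ has no other composition factors. By Lemma~\ref{l:section}, $H$ is their direct product.

Now assume the $abc$ conjecture. In the setting of Section~\ref{s:large}, Lemma~\ref{l:weight}(ii) gives \eqref{e:weight} for arbitrary characteristics, since its constant $\theta$ can be taken arbitrarily small. The rest of the proof of Theorem~\ref{t:stable} is unchanged. In the proof of Theorem~\ref{t:main}, apply Lemma~\ref{l:weight}(ii) with $Y=N$, choosing first $\theta$ small and then $n_0$ large. The Corollary follows as before. This proves Theorem~\ref{t:abc}.

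We end with the examples promised in Remark~\ref{r:sharp}.

Let $S=L_m(p)$, where $p$ is prime and $m\geq3$ is arbitrary. Choose a power $q$ of $p$ such that the $p'$-part of $\exp S$ divides $q-1$. Choose a prime $n>q$ such that $n-1$ is not a power of $p$, and let $L=L_n(q)=PGL_n(q)$. An element of $L$ represented by a decomposable matrix commutes with an element of order $q-1$. Any other element either has order dividing $(q^n-1)/(q-1)\in\omega(L)$, or is regular unipotent. In the latter case it has the same order as a decomposable unipotent element. It follows that $[a,q-1]\in\omega(L\times L)$ for all $a\in\omega(L\times L)$. Thus $L\times L\times S$ is isospectral to $L\times L\times Z$, where $Z$ is cyclic of order $\exp_pS$. So the small factor $S$ is not determined by the spectrum.

Finally, let $q$ be a power of an odd prime $p$ and let $\sigma=\{2,p\}$. The groups $S_{2n}(q)$ and $O_{2n+1}(q)$ have the same partitions, and hence the same element orders coprime to $2p$. For large $n$ they satisfy the hypotheses of Theorem~\ref{t:stable}, but they are not isomorphic. Their direct products with a suitable cyclic $\sigma$-group are even isospectral.

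\end{document}
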